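# Quantum Architecture Search with Worst-Case Guarantees via Trap-Free Blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

Training-free quantum architecture search (QAS) selects a circuit by a score meant to predict its trained performance, but existing scores do not guarantee the energy that training reaches. We give a training-free search with a worst-case guarantee. For every finite-range Hamiltonian on $N$ qubits of a $D$-dimensional lattice, it outputs a circuit of $N\cdot2^{O(\varepsilon^{-D})}$ native gates on which every second-order stationary point has accuracy $E/E_0\ge1-\varepsilon$. Gradient descent reaches this accuracy from almost every starting point. A second-order method reaches it from every starting point in $\mathrm{poly}(1/\varepsilon)$ rounds, independently of $N$. The main ingredient is an $n$-qubit block with $O(2^n)$ trainable angles, which is the optimal order. Its excess energy is bounded in terms of its gradient and negative curvature, with a dimension-independent constant, for all Hamiltonians at once. A matchgate version has polynomial size and trains to the ground state of the transverse-field Ising chain. The results are analytical, and their constants are too large for practical use.

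## 1 Introduction

The variational quantum eigensolver (VQE) approximates a ground state by tuning the angles of a circuit, and its success depends on how that circuit is built. Deep circuits have barren plateaus (McClean et al. 2018), while many shallow ones are full of poor local minima (Anschuetz and Kiani 2022). QAS tries to automate the choice.

Many QAS methods train their candidates or a shared super-circuit (Wang et al. 2022; Zhang et al. 2022). Training-free methods use a cheap score instead (He et al. 2024). Zhu et al. (2025) score circuits by the relative fluctuation of the landscape, growing them layer by layer and then pruning them. They report $E/E_0$ between 97.5% and 99.8% on three 50-qubit chains.

That evidence is numerical and does not say what happens for another Hamiltonian, size or starting point. Convergence theorems for general Hamiltonians exist, but they use exponentially many parameters in $N$. They also depend on the spectral gap (You, Chakrabarti, and Wu 2022) or allow the iterates to diverge (Wiedmann et al. 2025). To our knowledge, no architecture of linear size was known to be trainable to arbitrary accuracy for all lattice Hamiltonians.

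Our contributions are as follows.

- We construct an $n$-qubit block with $O(2^n)$ trainable angles that has no traps for any Hamiltonian. The statement is quantitative, holds at every parameter point, and has a constant independent of $n$ (Theorem 1).
- We give a training-free predictor that bounds the error of every second-order stationary point of a circuit made of such blocks (Theorem 2).
- For every lattice Hamiltonian, a linear-time search guided by this predictor gives a linear-size circuit that trains to $E/E_0\ge1-\varepsilon$ in a number of rounds independent of $N$ (Theorem 3).
- For free fermions, including the Ising benchmark of Zhu et al., we obtain trap-free circuits of polynomial size (Corollary 4).

The improvement is in the guaranteed accuracy and in the range of systems covered. We do not improve on the gate counts reported at 50 qubits, and we report no simulations.

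## 2 Preliminary

### 2.1 Background

**Variational Quantum Eigensolver.** Write $H=\sum_j\lambda_jh_j\neq0$, where the $h_j$ are distinct non-identity Pauli strings. Its ground energy $E_0$ is negative. VQE minimizes $\mathcal L(\theta)=\langle\psi|U(\theta)^\dagger HU(\theta)|\psi\rangle$ for an input state $\psi$, and the accuracy is $\mathcal L/E_0$. We call $H$ a *lattice Hamiltonian of range $r_0$* if its $N\ge5$ qubits fill a box in $\mathbb Z^D$ and each term has support of $\ell_\infty$-diameter at most $r_0$. We treat $D$ and $r_0$ as constants. The coefficients are arbitrary.

**Traps.** With $\partial_x$ the derivative in direction $x$, define
$$g=\max_{\|x\|_\infty\le1}\partial_x\mathcal L,\qquad \nu=\max_{\|x\|_\infty\le1}\left(-\partial_x^2\mathcal L\right).$$
A *second-order stationary point* (SOSP) has $g=\nu=0$, that is, zero gradient and a positive semidefinite Hessian. A *trap* is an SOSP with $\mathcal L>E_0$. Every spurious local minimum is a trap.

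**Free Fermions.** The Majorana operators of an $n$-qubit chain are $\gamma_{2j-1}=X_1\cdots X_{j-1}Z_j$ and $\gamma_{2j}=X_1\cdots X_{j-1}Y_j$. A *quadratic* operator is a real combination of the $i\gamma_p\gamma_{p'}$ with $p<p'$. Examples are $X_j=i\gamma_{2j-1}\gamma_{2j}$ and $Z_jZ_{j+1}=i\gamma_{2j}\gamma_{2j+1}$. Quadratic operators generate the matchgate group, which acts on the $\gamma_p$ as $SO(2n)$.

### 2.2 Motivation

**A high score does not certify accuracy.** For $M$ angles, the score of Zhu et al. is $\tilde\sigma=\sqrt{2M\operatorname{Var}\mathcal L}/\|\lambda\|_1$, and a value near 1 ends their layer-wise search. Take $H=-\sum_jX_j$ with input $|0\rangle^{\otimes N}$. Apply one $R_y$ to each of $\alpha N$ qubits, and add $R_z$ gates on the other qubits until $M=N/\alpha$. Then $\operatorname{Var}\mathcal L=\alpha N/2$ and $\tilde\sigma=1$, but the best accuracy is $\alpha$. The original definition of the score discounts idle angles (Zhang, Zhu, and Wang 2024), but we know of no accuracy guarantee for that version either.

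**Trainability must hold for all Hamiltonians at once.** A natural way to scale up is to place an overparameterized circuit on each small region. Each region then sees an effective Hamiltonian that depends on its neighbors, changes during training, and may be gapless. A theorem about one fixed Hamiltonian does not cover this situation.

## 3 Method

**Block Generator.** Let $d=2^n$. A *segment* on $n$ qubits is
$$V(\theta)=e^{-i\Omega(\theta_K)}W_K\cdots e^{-i\Omega(\theta_1)}W_1 .$$
The gates $W_k$ are drawn independently once and then frozen, as in You, Chakrabarti, and Wu (2022). We use two types of segment.

| Type | Layer generator | $W_k$ is Haar on | Input $\psi$ | $K$ | $\mu$ |
|---|---|---|---|---|---|
| Universal, $n\ge5$ | $\Omega(x)=\operatorname{diag}(x)$, $x\in\mathbb R^d$ | $U(d)$ | $\lvert0\rangle^{\otimes n}$ | $200$ | $2$ |
| Matchgate, $n\ge2$ | $\Omega(x)=xX_1$, $x\in\mathbb R$ | the matchgate group | $\lvert+\rangle^{\otimes n}$ | $24n^2$ | $n$ |

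A *block* consists of $4m$ consecutive segments with the same frozen gates and independent angles, where
$$m=\lceil 32K^2\mu^4/\kappa^2\rceil .$$
Lemma 4 supplies $\kappa\in(0,1]$. It is an absolute constant for the universal type and a constant times $n^{-20}$ for the matchgate type. A block has $J=4mK$ trainable layers, so $J$ is an absolute constant for the universal type.

**Certified Predictor.** Let $\mathcal P$ be a partition of the qubits, and let $k_j$ be the number of parts that $h_j$ meets. Our predictor is
$$w(\mathcal P)=2\sum_{j:\,k_j\ge2}k_j|\lambda_j| .$$
It is computed from $H$ alone.

**Partition Search Module.** Fix a side length $q\ge\max(5,r_0)$. For each shift $t\in\{0,\dots,q-1\}$, cut the box in every direction after the coordinates congruent to $t$ modulo $q$. Omit any cut that would leave a slab thinner than $q$. This gives a partition $\mathcal P_t$ whose parts have between $5$ and $(3q)^D$ qubits.

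> **Algorithm 1: Partition Searching**
>
> **Require:** lattice Hamiltonian $H$, side length $q$
> 1. Compute $w(\mathcal P_t)$ for $t=0,\dots,q-1$, and let $\mathcal P$ be a minimizer.
> 2. Draw frozen gates once for each part size.
> 3. Place a universal block on each part of $\mathcal P$.
> 4. **Return** the circuit and $w(\mathcal P)$.

**Training Module.** We analyze plain gradient descent and also the following second-order method. Color the parts with $\chi$ colors so that no term meets two parts of the same color. For a part $I$, let $\Delta_I=2\sum_{j\text{ meets }I}|\lambda_j|$, and let $g_I,\nu_I$ be the quantities $g,\nu$ for its angles. In each *round*, every part considers two moves.

1. It moves along $x=-\operatorname{sgn}\nabla_I\mathcal L$ with step $g_I/(4J^2\Delta_I)$.
2. It finds $\|x\|_\infty\le1$ with $\partial_x\mathcal L\le0$ and $\nu':=-\partial_x^2\mathcal L=\Omega(\nu_I/|I|)$, and moves along $x$ with step $\nu'/(4J^3\Delta_I)$.

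Each part proposes its better move, and the color with the largest total gain applies its proposals.

The second move uses a result of Nemirovski, Roos, and Terlaky (1999). The maximum of any quadratic form over $[-1,1]^M$ can be approximated within a factor $O(\log M)$ in randomized polynomial time. Here $\log M=O(|I|)$, and replacing $x$ by $-x$ fixes the sign of $\partial_x\mathcal L$.

## 4 Analysis Setup

**Setting.** As in the theoretical baselines below, we work with exact expectation values. We write $\Delta$ for any upper bound on the difference between the largest and smallest eigenvalues of $H$.

**Native Gate Set.** A diagonal layer equals, up to a phase, $d-1$ independent $R_z$ rotations and $O(d)$ CNOT gates (Bullock and Markov 2004). Its native angles are a linear transform of $\theta$, so the SOSPs are the same in both coordinates. Each $W_k$ takes $O(4^n)$ gates (Shende, Bullock, and Markov 2006). A universal block thus has $O(2^n)$ trainable rotations and $O(4^n)$ gates from $\{R_x,R_y,R_z,CZ\}$. A frozen matchgate takes $O(n^2)$ gates $R_x$ and $R_{zz}$, by Givens rotations.

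**Baselines.**

| Method | Trainable angles | Guarantee |
|---|---|---|
| Zhu et al. (2025) | set by the search | none; numerical evidence |
| You et al. (2022) | polynomial in $2^N$ and the spectral ratio | gradient flow converges with high probability for a given $H$ |
| Wiedmann et al. (2025) | $4^N$, non-periodic | almost every run converges or diverges; no rate |
| This work, one block | $O(2^N)$ | no traps for any $H$ |
| This work, lattice | $N\cdot2^{O(\varepsilon^{-D})}$ | accuracy $1-\varepsilon$ from every start in $\mathrm{poly}(1/\varepsilon)$ rounds |

**Good Segments.** Let $F_k$ be the part of a segment that precedes its $k$-th trainable layer. A direction $x=(x_1,\dots,x_K)$ has the *generator*
$$A(x)=\sum_kF_k^\dagger\,\Omega(x_k)F_k .$$
We measure generators in *test spaces* $\mathcal A$.

- For the universal type, each rank-two projector $P$ gives a test space. It consists of the Hermitian $B$ with $(1-P)B(1-P)=0$, with inner product $\operatorname{Tr}BB'$.
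- For the matchgate type, the only test space is that of all quadratic operators, with inner product $2^{-n}\operatorname{Tr}BB'$.

We write $\|\cdot\|$ for the resulting norm and $\Pi$ for the orthogonal projection onto $\mathcal A$. In both cases $\|B\|_{\rm op}\le\mu\|B\|$. For quadratic $B$ this follows from its normal form, which gives $\|B\|_{\rm op}\le\sqrt n\|B\|$. Define the seminorm
$$\mathcal N(G)=\max_{\|x\|_\infty\le1}\langle G,A(x)\rangle,\qquad G\in\mathcal A .$$
A segment is *$\kappa$-good* if $\max\{\mathcal N(G_1),\mathcal N(G_2)\}\ge\kappa$ for all angles, all test spaces and all orthonormal $G_1,G_2\in\mathcal A$. A good segment may lose one direction of motion, but never two.

## 5 Theoretical Results

### 5.1 Results in a single block

**Theorem 1.** *With probability at least $1-e^{-d}$ over its frozen gates, the universal block satisfies*
$$\mathcal L(\theta)-E_0\le C\left(\nu+\Delta^{1/3}g^{2/3}\right)\tag{1}$$
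*for every Hermitian $H$ and every $\theta$, where $C$ is an absolute constant.*

*With probability at least $1-e^{-n^2}$, the matchgate block satisfies (1) for every quadratic $H$ and every $\theta$. In that case $C=\mathrm{poly}(n)$, and $E_0$ is the lowest energy in the sector $\prod_jX_j=1$.*

The proof has two parts. We first show that (1) holds whenever the segment is $\kappa$-good. The difficult case is when the lost direction is the direction of descent, and we then recover it from a commutator of two other directions. We then show that random frozen gates give a good segment.

**Steering a Segment.**

**Lemma 1.** *For a $\kappa$-good segment, any angles and any test space, there is a unit $G_*\in\mathcal A$ with the following properties.*

1. *$\mathcal N(G)\ge\frac\kappa2\|G-\langle G,G_*\rangle G_*\|$ for all $G\in\mathcal A$.*
2. *Every $B\in\mathcal A$ orthogonal to $G_*$ equals $\Pi A(x)$ for some $x$ with $\|x\|_\infty\le2\|B\|/\kappa$.*

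*Proof.* Let $G_*$ minimize $\mathcal N$ on the unit sphere, and write $G=\alpha G_*+G'$ with $G'\perp G_*$. Goodness and minimality give $\mathcal N(G')\ge\kappa\|G'\|$. Minimality also gives $|\alpha|\mathcal N(G_*)\le\mathcal N(G)$. Hence
$$\kappa\|G'\|\le\mathcal N(G)+|\alpha|\mathcal N(G_*)\le2\mathcal N(G),$$
which is the first claim.

For the second, $\mathcal N$ is the support function of the compact convex set $\{\Pi A(x):\|x\|_\infty\le1\}$. If $B\perp G_*$ and $\|B\|\le\kappa/2$, then $\langle B,G\rangle\le\frac\kappa2\|G'\|\le\mathcal N(G)$ for all $G$. So $B$ lies in that set, and scaling finishes the proof. ∎

**Local Geometry.** Fix $\theta$ and $H$, and put
$$\tilde H=U^\dagger HU-\mathcal L,\qquad r=\tilde H\psi,\qquad\rho=\|r\|,\qquad\Gamma=\mathcal L-E_0 .$$
Then $r\perp\psi$ and $\|\tilde H\|_{\rm op}\le\Delta$.

For a direction $x=(x^{(1)},\dots,x^{(4m)})$, let $A_s$ be the generator of segment $s$, conjugated back through the earlier segments. Let $A=\sum_sA_s$. The family of test spaces is invariant under this conjugation, so Lemma 1 applies to each $A_s$.

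The operator $U(\theta)^\dagger U(\theta+tx)$ is a time-ordered product of $J$ exponentials, one per layer. Each has a generator of norm at most $\|x^{(s)}\|_\infty$. Differentiating gives
$$\partial_x\mathcal L=2\operatorname{Im}\langle r|A\psi\rangle,\tag{2}$$
$$\partial_x^2\mathcal L\le2\langle A\psi|\tilde H|A\psi\rangle-4\operatorname{Re}\sum_{s>s'}\langle A_sr|A_{s'}\psi\rangle+2\rho K^2\sum_s\|x^{(s)}\|_\infty^2 .\tag{3}$$
The last term bounds the products of two layer generators from the same segment. The same product form gives
$$|\partial_x^p\mathcal L|\le\Delta(2J)^p\qquad\text{for }p\ge1,\ \|x\|_\infty\le1.\tag{4}$$

**Lemma 2.** *The following hold for both block types.*

*(a) Suppose $\rho>0$ and let $\hat r=r/\rho$. There is a test space such that $(\Pi A)u=Au$ for every generator $A$ and $u\in\{\psi,\hat r\}$. It contains $a,b,G_0$ with $\|a\|,\|b\|\le\mu$ and $\|G_0\|\ge1/\mu$ such that, for some real $\beta$,*
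$$a\psi=\hat r,\qquad b\psi=\beta\psi,\qquad b\hat r=(\beta+1)\hat r,$$
*and $\langle G_0,B\rangle=\operatorname{Im}\langle\hat r|B\psi\rangle$ for all $B\in\mathcal A$.*

*(b) Suppose $\Gamma>0$. There is a unit vector $v\perp\psi$ with*
$$\Gamma\le\mu\left(\rho+\max\{0,-\langle v|\tilde H|v\rangle\}\right).$$
*There is also a test space such that $(\Pi A)\psi=A\psi$ for every generator $A$. It contains a real plane $\{B_z:z\in\mathbb C\}$ with $B_z\psi=zv$ and $\|B_z\|\le\mu|z|$.*

*Proof. Universal type.* Here $\Pi A=A-(1-P)A(1-P)$, which agrees with $A$ on the range of $P$. For (a), let $P$ project onto the span of $\psi$ and $\hat r$, and take
$$a=|\hat r\rangle\langle\psi|+|\psi\rangle\langle\hat r|,\qquad b=|\hat r\rangle\langle\hat r|,\qquad G_0=\frac{|\psi\rangle\langle\hat r|-|\hat r\rangle\langle\psi|}{2i}.$$
For (b), let $P$ project onto the span of $\psi$ and a ground state of $\tilde H$, and let $v\perp\psi$ be a unit vector in that span. The compression of $\tilde H$ has lowest eigenvalue $-\Gamma$. Its diagonal entries are $0$ and $\langle v|\tilde H|v\rangle$, and its off-diagonal entry has modulus at most $\rho$. This gives the bound on $\Gamma$. Take $B_z=z|v\rangle\langle\psi|+\text{h.c.}$

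*Matchgate type.* Generators are quadratic, so $\Pi A=A$. The input $\psi$ is a Fock vacuum. Choose its annihilators $c_i$ to diagonalize the number-conserving part of $\tilde H$:
$$\tilde H=\sum_i\omega_ic_i^\dagger c_i+S+S^\dagger,\qquad\omega_1\le\omega_2\le\cdots,\qquad S=\sum_{i<j}S_{ij}c_i^\dagger c_j^\dagger .$$
Then $r=S\psi$ and $\|S+S^\dagger\|=\rho/\sqrt2$.

For (a), take $a=(S+S^\dagger)/\rho$ and $b=\frac12\sum_i(c_i^\dagger c_i-\frac12)$, so that $\|b\|=\sqrt n/4$. Define $G_0$ by the stated identity. Testing it on $i(S-S^\dagger)/\rho$ gives $\|G_0\|\ge\sqrt2$.

For (b), the relevant sector consists of the states with even particle number. On it, $\sum_i\omega_ic_i^\dagger c_i\ge\frac n2\min\{0,\omega_1+\omega_2\}$. Also $\|S+S^\dagger\|_{\rm op}\le n\rho$. So the bound on $\Gamma$ holds with $v=c_1^\dagger c_2^\dagger\psi$, for which $\langle v|\tilde H|v\rangle=\omega_1+\omega_2$. Take $B_z=zc_1^\dagger c_2^\dagger+\text{h.c.}$ ∎

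**From Good Segments to the Error Bound.** Assume the segment is $\kappa$-good. We prove (1) with $C$ polynomial in $K$, $\mu$ and $1/\kappa$.

*Step 1: bounding $\rho$.* We may assume $\rho>0$ and use Lemma 2(a). By (2), every segment has $2\rho\,\mathcal N(G_0)\le g$. By Lemma 1, the sine of the angle between $G_0$ and that segment's $G_*$ is therefore at most $\mu g/(\kappa\rho)$. Both $a$ and $b$ are orthogonal to $G_0$, because $\langle\hat r|a\psi\rangle=1$ and $\langle\hat r|b\psi\rangle=0$ are real.

Divide the segments into four consecutive groups of $m$. Give them the targets $T_s=a,\ b,\ -a,\ -b$, respectively. Let $B_s$ be the projection of $T_s$ orthogonal to the $G_*$ of segment $s$. Then
$$\|B_s\|_{\rm op},\|T_s\|_{\rm op}\le\mu^2,\qquad\|B_s-T_s\|_{\rm op}\le\eta:=\frac{\mu^3g}{\kappa\rho}.$$
By Lemma 1 we can choose $x^{(s)}$ with $\Pi A_s=B_s/m$ and $\|x^{(s)}\|_\infty\le2\mu/(\kappa m)\le1$.

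We now bound the three terms of (3). The targets sum to zero, so $\|A\psi\|\le4\eta$ and the first term is at most $32\Delta\eta^2$. For the second, direct expansion gives
$$\frac1{m^2}\sum_{s>s'}T_sT_{s'}=[b,a]-\frac{a^2+b^2}{m},\qquad\langle\hat r|[b,a]\psi\rangle=(\beta+1)-\beta=1 .$$
There are at most $8m^2$ pairs $s>s'$. Replacing the $T_s$ by the $B_s$ thus changes the matrix element by at most $16\mu^2\eta$. The third term is at most $32\rho K^2\mu^2/(\kappa^2m)$. Altogether,
$$-\nu\le32\Delta\eta^2-4\rho\left(1-\frac{2\mu^4}m-16\mu^2\eta\right)+\frac{32\rho K^2\mu^2}{\kappa^2m}.$$
By the choice of $m$, the two terms containing $1/m$ contribute at most $\rho$ in total. Substituting $\eta$ gives
$$3\rho\le\nu+\frac{64\mu^5g}{\kappa}+\frac{32\Delta\mu^6g^2}{\kappa^2\rho^2}.$$
One of the three terms on the right is at least $\rho$. Since $g\le2J\Delta$ by (4), we obtain
$$\rho\le\nu+C'\Delta^{1/3}g^{2/3},\tag{5}$$
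with $C'$ polynomial in $K$, $\mu$ and $1/\kappa$.

*Step 2: bounding $\Gamma$.* We may assume $\Gamma>0$ and use Lemma 2(b). The plane $\{B_z\}$ meets the hyperplane orthogonal to the first segment's $G_*$ in at least a line. So there are a phase $z$ and a direction $x$, supported on that segment, with $A\psi=zv$ and $\|x\|_\infty\le R:=2\mu/\kappa$. By (3),
$$-\nu R^2\le2\langle v|\tilde H|v\rangle+2\rho K^2R^2 .$$
Hence $\Gamma\le\mu(\rho+R^2\nu/2+K^2R^2\rho)$. Together with (5), this proves (1). ∎

**Random Segments Are Good.** Each angle costs one factor $1/\delta$ in a net of resolution $\delta$. We show that losing two directions has probability of order at most $\delta^{4/3}$ per angle, which outweighs this cost.

**Lemma 3.** *Suppose real random variables $Q_1,Q_2$ have a joint characteristic function with $|\Phi(t)|\le|t|^{-4/3}f(\arg t)$, where $\int_0^{2\pi}f=O(1)$. Then for all $\delta>0$,*
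$$\mathbb E\,e^{-(|Q_1|+|Q_2|)/\delta}=O(\delta^{4/3}).$$
*The hypothesis holds, with absolute constants, in two cases.*

*(a) $Q_i=\xi^\dagger\Sigma_i\xi$, where $\xi\in\mathbb C^6$ is standard Gaussian and $\Sigma_1,\Sigma_2$ are Hermitian and orthonormal in the trace inner product.*

*(b) $Q_i=\xi^TG_i\xi'$, where $\xi,\xi'\in\mathbb R^{2n}$ are independent standard Gaussians and $G_1,G_2$ are real antisymmetric matrices whose upper triangles are orthonormal vectors.*

*Proof.* Put $y=1/\delta$. We have $e^{-y|Q|}=\int e^{itQ}\frac{y\,dt}{\pi(y^2+t^2)}$ and $(y^2+t_1^2)(y^2+t_2^2)\ge y^2(y^2+|t|^2)$. So the expectation is at most
$$\frac1{\pi^2}\int_{\mathbb R^2}\frac{|\Phi(t)|\,dt}{y^2+|t|^2}\le O(1)\int_0^\infty\frac{u^{-1/3}\,du}{y^2+u^2}=O(y^{-4/3}).$$

(a) Let $\omega_1,\dots,\omega_6$ be the eigenvalues of $t_1\Sigma_1+t_2\Sigma_2$. Then $\sum_j\omega_j^2=|t|^2$ and $|\Phi(t)|^{-2}=\prod_j(1+\omega_j^2)$. This product is at least $|t|^2$. It is also at least
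$$\sum_{i<j}\omega_i^2\omega_j^2\ge\frac1{15}\Big(\sum_{i<j}\omega_i\omega_j\Big)^2=\frac{|t|^4}{60}\left(\tau^2\cos^2\varphi-1\right)^2 .$$
Here $\tau$ is the length of $(\operatorname{Tr}\Sigma_1,\operatorname{Tr}\Sigma_2)$, and $\varphi$ is its angle with $t$. Combining the two bounds with weights $2/3$ and $1/3$ gives
$$|\Phi(t)|\le2|t|^{-4/3}\,|\tau^2\cos^2\varphi-1|^{-1/3}.$$
If $\tau^2\le1/2$, the last factor is bounded. Otherwise $|\tau^2\cos^2\varphi-1|\ge\frac14|\cos2\varphi-c|$ for a real $c$. The angular integral is then at most a constant times $\int_{-1}^1|u-c|^{-1/3}(1-u^2)^{-1/2}du$. This is bounded uniformly in $c$, by Hölder's inequality with exponents $5/2$ and $5/3$.

(b) The matrix $t_1G_1+t_2G_2$ has eigenvalues $\pm i\omega_j$ with $\sum_{j\le n}\omega_j^2=|t|^2$. Therefore
$$\Phi(t)=\prod_{j\le n}(1+\omega_j^2)^{-1}\le(1+|t|^2)^{-1}\le|t|^{-4/3}.\qquad∎$$

**Lemma 4.** *There is an absolute constant $c\in(0,1]$ such that the universal segment is $c$-good with probability at least $1-e^{-d}$, and the matchgate segment is $cn^{-20}$-good with probability at least $1-e^{-n^2}$.*

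*Proof.* Suppose the segment is not $\delta$-good, where $\delta\le1$. Then for some angles, some orthonormal $G_1,G_2$ in a test space have $\mathcal N(G_i)<\delta$. We round this witness to a net. For any fixed angles, $F_1,\dots,F_K$ are independent and Haar distributed, because $F_k$ is $W_k$ times a function of the earlier frozen gates.

*Universal type.* Here $\mathcal N(G)=\sum_k\|\operatorname{diag}(F_kGF_k^\dagger)\|_1$. The range of $G_i$ lies in the sum of the ranges of $P$ and $G_iP$. Hence $G_i=Y\Sigma_iY^\dagger$ for one $d\times6$ isometry $Y$ and orthonormal Hermitian $\Sigma_1,\Sigma_2$.

Take $\delta$-nets in Frobenius norm of the isometries and of the orthonormal pairs. Their product has at most $(6/\delta)^{12d}(4/\delta)^{72}\le(6/\delta)^{15d}$ points. Rounding to it changes $G_i$ by at most $(2+\sqrt6)\delta\le5\delta$ in trace norm.

Round the angles to a grid of spacing $\delta/K$, which has at most $(8K/\delta)^{Kd}$ points. This changes $F_k$ by at most $\delta$ in operator norm, and so changes $F_kG_iF_k^\dagger$ by at most $2\sqrt6\,\delta\le5\delta$ in trace norm. At the resulting net point, for every $k$, the rows $y_z$ of $F_kY$ satisfy
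$$\sum_z\left(|y_z\Sigma_1y_z^\dagger|+|y_z\Sigma_2y_z^\dagger|\right)\le22\delta.\tag{6}$$

Fix a net point and one $k$. The first $d'$ rows of a Haar $d\times6$ isometry, for $6\le d'\le d-6$, form a matrix $Y'$ with density proportional to $\det(1-Y'^\dagger Y')^{d-d'-6}$ on the operator-norm unit ball (Collins 2005; Akemann et al. 2014, Appendix A). Take $d'=d-6$, so that the density is constant.

That ball contains the Frobenius unit ball, so the density is at most $(6d')!/\pi^{6d'}\le(6d'/\pi)^{6d'}$. On the ball, $\|Y'\|_F^2\le6$. So the density of independent complex Gaussian entries of variance $1/d'$ is at least $(d'/\pi)^{6d'}e^{-6d'}$ there. The ratio of the two densities is at most $(6e)^{6d'}$.

By the exponential Markov inequality and Lemma 3(a), event (6) has probability at most
$$(6e)^{6d'}e^{22d'}\left(\mathbb E\,e^{-(|Q_1|+|Q_2|)/\delta}\right)^{d'}\le(C_1\delta^{4/3})^{d-6}\le(C_1\delta^{13/12})^d .$$
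Here $C_1\ge1$ is absolute, and the last step uses $d\ge32$. By independence over $k$ and a union bound, the failure probability is at most
$$\left(6^{15}(8KC_1)^K\,\delta^{K/12-15}\right)^d .$$
With $K=200$, this is at most $e^{-d}$ for all $\delta$ below an absolute constant.

*Matchgate type.* Identify $G$ with its antisymmetric coefficient matrix. Then $\mathcal N(G)=\sum_k|u_k^TGu_k'|$, where $u_k,u'_k$ are the first two rows of the rotation induced by $F_k$.

A $\delta$-net of the pairs $(G_1,G_2)$ has at most $(4/\delta)^{4n^2}$ points. An angle grid of spacing $\delta/K$ has at most $(8K/\delta)^K$ points. Rounding the angles moves $u_k$ and $u'_k$ by at most $2\delta$. So at some net point, $|u_k^TG_iu_k'|\le6\delta$ for all $k$ and $i$.

Generate $u,u'$ by applying Gram–Schmidt to Gaussian vectors $\xi,\xi'$. By antisymmetry, $\xi^TG\xi'=|\xi||\xi'_\perp|\,u^TGu'$. The factor $|\xi||\xi'_\perp|$ is independent of $(u,u')$ and has mean at most $2n$. It is therefore at most $4n$ with probability at least $1/2$. Lemma 3(b) now bounds the probability for one $k$ by $O((n\delta)^{4/3})$.

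With $K=24n^2$, the union bound is $(C_2n^{10/3}\delta^{1/6})^K$ for an absolute $C_2$. This is at most $e^{-n^2}$ when $\delta=cn^{-20}$ and $c$ is small enough. ∎

Goodness does not refer to $H$, so Theorem 1 follows.

### 5.2 Generalization to larger systems

**Correctness of the Predictor.** We reuse one draw of frozen gates for all blocks of the same size. All these draws are good except with probability $\sum_{n\ge5}e^{-2^n}<10^{-13}$. This event does not depend on $N$ or $H$, and we assume it from now on.

**Theorem 2.** *Let $H$ be any Hamiltonian. Let $\mathcal P$ be a partition whose parts have between $5$ and $\ell$ qubits, and place a universal block on each part.*

1. *Every SOSP satisfies $\mathcal L\le E_0+w(\mathcal P)$.*
2. *Gradient descent, with a fixed step below the inverse Lipschitz constant of $\nabla\mathcal L$, converges to an SOSP from almost every starting point.*
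3. *From every starting point, the training module reaches $\mathcal L\le E_0+w(\mathcal P)+\varepsilon\|\lambda\|_1$ within $O(\chi k_{\max}^2\ell^3/\varepsilon^3)$ rounds, where $k_{\max}=\max_jk_j$.*

*Proof.* Factor $h_j=\bigotimes_Ih_{j,I}$ over the parts that it meets. Let $p_{j,I}$ and $p_j=\prod_Ip_{j,I}$ be the expectations of $h_{j,I}$ and $h_j$ in the circuit state. Let $p^*_{j,I}$ and $p_j^*$ be their expectations in a ground state.

As a function of the angles of part $I$, the energy is a constant plus the expectation of
$$H_I=\sum_{j\text{ meets }I}\lambda_j\Big(\prod_{I'\ne I}p_{j,I'}\Big)h_{j,I}.$$
The spectral width of $H_I$ is at most $\Delta_I$. Let $\Gamma_I$ be the excess of this expectation over the lowest eigenvalue of $H_I$. Using the reduced ground state of $H$ as a trial state for each $H_I$ gives
$$\sum_I\Gamma_I\ge\sum_j\lambda_j\Big(k_jp_j-\sum_Ip^*_{j,I}\prod_{I'\ne I}p_{j,I'}\Big).$$
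Compare this with $\mathcal L-E_0=\sum_j\lambda_j(p_j-p_j^*)$. The $j$-th summands agree when $k_j=1$. Otherwise they differ by at most $((k_j-1)+k_j+1)|\lambda_j|=2k_j|\lambda_j|$. Hence
$$\mathcal L-E_0\le w(\mathcal P)+\sum_I\Gamma_I.\tag{7}$$

(1) At an SOSP, $g_I=\nu_I=0$ for every $I$. Theorem 1 holds for every Hamiltonian, so it applies to $H_I$ and gives $\Gamma_I=0$.

(2) The function $\mathcal L$ is analytic on a compact torus, so the iterates have an accumulation point. For analytic functions, a gradient descent sequence with this step size converges to any accumulation point it has, and that point is stationary (Absil, Mahony, and Andrews 2005). The starting points whose iterates converge to a stationary point with a negative Hessian eigenvalue form a null set (Lee et al. 2019).

(3) By (4) and Taylor's theorem, the two moves of part $I$ gain at least
$$\frac{g_I^2}{8J^2\Delta_I}\qquad\text{and}\qquad\frac{2\nu'^3}{3(2J)^6\Delta_I^2}.$$
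By (1), either $\nu_I\ge\Gamma_I/2C$ or $g_I^2\ge(\Gamma_I/2C)^3/\Delta_I$. So the better move gains at least $c'\Gamma_I^3/(\ell^3\Delta_I^2)$ for an absolute $c'>0$.

Gains within one color add exactly. By Hölder's inequality and $\sum_I\Delta_I\le2k_{\max}\|\lambda\|_1$, a round gains at least
$$\frac{c'}{\chi\ell^3}\sum_I\frac{\Gamma_I^3}{\Delta_I^2}\ge\frac{c'}{\chi\ell^3}\cdot\frac{(\sum_I\Gamma_I)^3}{4k_{\max}^2\|\lambda\|_1^2}.$$
The energy never rises and can fall by at most $2\|\lambda\|_1$. So $\sum_I\Gamma_I\le\varepsilon\|\lambda\|_1$ occurs within the stated number of rounds. The claim then follows from (7), and it remains true in later rounds. ∎

**Performance on Lattices.**

**Theorem 3.** *Let $H$ be a lattice Hamiltonian and $0<\varepsilon<1$. For a suitable $q=O(1/\varepsilon)$, Algorithm 1 selects its partition in time $O(N/\varepsilon)$. It returns a circuit with $N\cdot2^{O(\varepsilon^{-D})}$ native gates and depth bounded independently of $N$. The accuracy $\mathcal L/E_0\ge1-\varepsilon$ holds*

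1. *at every SOSP;*
2. *at the limit of gradient descent, from almost every starting point;*
3. *after $O(\varepsilon^{-3D-3})$ rounds of the training module, from every starting point.*

*Proof.* We first show that $|E_0|\ge\|\lambda\|_1/\chi_0$, where $\chi_0=(2r_0+1)^D4^{(r_0+1)^D}$. Enclose each term in a cube with $r_0+1$ sites per side. Classify the terms by their Pauli pattern in that cube and by the position of its corner modulo $2r_0+1$. There are at most $\chi_0$ classes, so some class $\mathcal S$ has weight at least $\|\lambda\|_1/\chi_0$.

No term of $H$ meets two cubes of $\mathcal S$. The density matrix $2^{-N}\prod_{j\in\mathcal S}(1-\operatorname{sgn}(\lambda_j)h_j)$ therefore has energy $-\sum_{j\in\mathcal S}|\lambda_j|$. This proves the bound.

Since $q\ge r_0$, each term meets at most two slabs in each direction. So $k_j\le2^D$, and coloring the parts by the parities of their slab indices gives $\chi\le2^D$. Each term is cut by at most $Dr_0$ of the $q$ shifts. Averaging over shifts gives
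$$w(\mathcal P)\le\frac{2^{D+1}Dr_0}{q}\|\lambda\|_1\le\frac\varepsilon2|E_0|$$
once $q\ge2^{D+2}Dr_0\chi_0/\varepsilon$.

Apply Theorem 2 with $\ell=(3q)^D$ and tolerance $\varepsilon/(2\chi_0)$. Each predictor evaluation takes time $O(N)$, and each block has $O(4^\ell)$ gates. ∎

A round needs only the gradient and Hessian of each block. The total training cost is therefore also $N\cdot2^{O(\varepsilon^{-D})}$. Theorem 3 covers the cluster, Heisenberg and Ising chains of Zhu et al. at every size, as well as their scrambled Hamiltonians of fixed depth.

**Exact Training for Free Fermions.**

**Corollary 4.** *With probability at least $1-e^{-N^2}$, one matchgate block on all $N$ qubits, which has $\mathrm{poly}(N)$ gates, has the following properties for every quadratic $H$.*

1. *Gradient descent converges to the lowest energy in the sector $\prod_jX_j=1$ from almost every starting point.*
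2. *The two-move method comes within $\varepsilon\Delta$ of that energy from every starting point in $\mathrm{poly}(N)/\varepsilon^3$ rounds.*

*For the open chain $H=-\sum_jZ_jZ_{j+1}-h\sum_jX_j$ with $h>0$, gradient descent thus converges to accuracy $1$.*

*Proof.* Repeat the proof of Theorem 2 for a single part, using the matchgate case of Theorem 1. Each round gains at least $\Gamma^3/(\mathrm{poly}(N)\Delta^2)$. The Ising Hamiltonian is quadratic. By the Perron–Frobenius theorem its ground state is unique and has positive amplitudes in the $Z$ basis, so it satisfies $\prod_jX_j=1$. ∎

**Optimality Analysis.** The parameter count of the universal block is optimal up to a constant factor. Taking $H=-|\phi\rangle\langle\phi|$ shows that a circuit with no traps for any $H$ must reach every pure state $\phi$. By Sard's theorem this needs at least $2d-2$ angles.

The predictor is also tight. Take $H=-\sum_jZ_jZ_{j+1}-h\sum_jZ_j$ on a ring divided into at least two blocks of length $\ell$, with $0<h<2/\ell$. Then $w=4N/\ell$. Flipping any nonempty set of spins in one block of $|1\cdots1\rangle$ costs at least $4-2h\ell>0$. Interactions between flips in different blocks are of second order in the flip probabilities. So this state is a local minimum, and its excess energy $2hN$ tends to $w$ as $h\to2/\ell$.

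Finally, the local Hamiltonian problem on the square lattice is QMA-complete (Oliveira and Terhal 2008). No method can therefore reach accuracy $1-\varepsilon$ on all lattice Hamiltonians in total time $\mathrm{poly}(N,1/\varepsilon)$ unless $\mathsf{BQP}=\mathsf{QMA}$. We do not claim that the exponent $\varepsilon^{-D}$ is optimal.

## 6 Related Work

**Performance Evaluation in QAS.** The closest work is Zhu et al. (2025), which builds on the score of Zhang, Zhu, and Wang (2024). Situ, He, and Li (2026) survey other training-free scores. Xie, Szpankowski, and Grama (2026) bound and estimate gradient variances. These quantities do not bound the final energy, whereas $w$ does.

**Convergence of VQE.** Larocca et al. (2023) study overparameterization through the Fisher rank. You, Chakrabarti, and Wu (2022) prove convergence with frozen random gates. Senge (2026) reports a smaller sufficient parameter count for their setting, still at least cubic in $d$ and dependent on the gap, and notes the lower bound $2d-2$. Qin (2026) shows that the landscape is benign on the unitary group itself.

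Wiedmann et al. (2025) require a Jacobian of full rank everywhere. They obtain it with non-periodic parameters and leave divergence as a possibility. Theorem 1 allows rank loss, which lets us keep periodic angles and obtain a rate. Tsvelikhovskiy (2026) exposes a descent direction by appending an identity block at the current point, while our circuit is fixed.

**Local Minima in Large Circuits.** Anschuetz and Kiani (2022) relate traps to local underparameterization. Zhang et al. (2026) prove that the distribution of local minima of matrix product states is gauge invariant. They argue that poor minima are absent for weakly frustrated chains, but give no worst-case guarantee.

**Techniques.** Singular points can create traps in quantum control (Pechen and Tannor 2011). Our commutator loop is a discrete, quantitative form of Goh's condition (Goh 1966; Agrachev and Sachkov 2004). Levin, Kileel, and Boumal (2025) study in general when a parameterization preserves optimality conditions. Cubic gains from negative curvature are standard (Nesterov and Polyak 2006).

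The shifted partitions come from Baker (1994), and Bansal, Bravyi, and Terhal (2009) applied such partitions to quantum ground energies. It is therefore already known that products of block states approximate the energy density. Extensive lower bounds on $|E_0|$ are also known (Harrow and Montanaro 2017). Our contribution is the uniform bound (1) and the training guarantee that follows from it.

## 7 Concluding Remarks

We have given a training-free QAS whose output provably trains to any prescribed accuracy on every lattice Hamiltonian. The circuit has linear size, and the number of training rounds does not grow with the system. The proof rests on showing that a circuit built from segments that each lose at most one direction of motion has no traps.

The result has limits. The absolute constants are very large, and the matchgate block as analyzed has $O(N^{50})$ angles. The circuits contain frozen non-Clifford gates, and we have not analyzed shot noise or hardware noise. For fixed $\varepsilon$ the circuits can be simulated classically, so we claim no quantum advantage.

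**Outlook.** The most useful next step is to find good segments with small explicit constants. Two further questions are whether Clifford frozen gates suffice, and whether gapped chains admit a trap-free architecture with $\mathrm{poly}(1/\varepsilon)$ gates per qubit.
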